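# A short proof of the Cai–Lei theorem on global Alfvén waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Lei proved that small perturbations of a constant magnetic field in incompressible MHD on $\mathbb R^n$, $n\ge2$, exist globally and obey weighted energy bounds that are uniform in the viscosity. We give a short, elementary proof of the full theorem. One energy identity covers all orders of differentiation and all viscosities $\nu\ge0$, and one bilinear estimate bounds all its nonlinear terms. Weighted Calderón–Zygmund theory is replaced by the triangle inequality over unit cubes. The proof also allows a wider range of weights and fewer derivatives.

## 1. Introduction

### 1.1 The theorem

Let $e=(1,0,\dots,0)$. In the variables $z^\pm=v\pm(H-e)$, incompressible MHD with viscosity and resistivity both equal to $\nu\ge 0$ reads

$$
\partial_tz^\pm\mp\partial_1z^\pm-\nu\Delta z^\pm+z^\mp\cdot\nabla z^\pm+\nabla p=0,\qquad \operatorname{div}z^\pm=0. \tag{1}
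$$

The pressure is $p=T(z^-\otimes z^+)$, where $Tf=\sum_{i,l}\partial_i\partial_l(-\Delta)^{-1}f_{il}$.

We write $\|\cdot\|$ for the norm of $L^2(\mathbb R^n)$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $|\nabla^jz|^2=\sum_{|a|=j}|\partial^az|^2$. Put

$$
w_\pm=\langle x\pm te\rangle^{\mu},\qquad m^\pm_{-1}=1,\qquad m_0^\pm=w_\pm,\qquad m_j^\pm=w_\pm^2\quad(j\ge1),
$$

and $F_\pm=\big(\sum_{j=0}^k|m_j^\pm\nabla^jz^\pm|^2\big)^{1/2}$. The energies are

$$
\begin{aligned}
E(t)&=\sum_\pm\|F_\pm\|^2, &
W(t)&=\sum_\pm\int_0^t\|\langle x_1\mp\tau\rangle^{-\mu}F_\pm\|^2\,d\tau,\\
N(t)&=\sum_\pm\big\||\nabla|^{-1}z^\pm\big\|^2,\quad &
V(t)&=\nu\sum_\pm\sum_{j=-1}^k\int_0^t\|m_j^\pm\nabla^{j+1}z^\pm\|^2\,d\tau .
\end{aligned}
$$

**Theorem.** *Let $n\ge2$, let $k>n/2+1$ be an integer, and let $1/2<\mu<1$. There are $\epsilon_0,C_0>0$, depending only on $n,k,\mu$, such that the following holds for $0<\epsilon\le\epsilon_0$ and divergence-free data $z_0^\pm\in H^k(\mathbb R^n)$.*

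**(a)** *If $\nu=0$ and $E(0)\le\epsilon$, then (1) has a unique solution in $C([0,\infty);H^k)$, and $E(t)+W(t)\le C_0\epsilon$ for all $t\ge0$.*

**(b)** *If $\nu\ge0$ and $E(0)+N(0)\le\epsilon$, then (1) has a unique solution in $C([0,\infty);H^k)$, and $E(t)+N(t)+V(t)+W(t)\le C_0\epsilon$ for all $t\ge0$.*

For $k\ge n+3$ and $\mu<2/3$, these are Theorems 1.1 and 1.2 of Cai and Lei [4], whose notation is $\Lambda^\pm=z^\pm$, $E_k=E$ and $\mathcal E_k=E+N$. The solution is then classical by Sobolev embedding.

References to [4] are to the arXiv version. Its displayed definition of $E_k$ puts $\langle x+te\rangle$ on $\Lambda^-$ as well. This is a misprint for $\langle x-te\rangle$, which its proofs use.

### 1.2 Earlier proofs

Bardos, Sulem and Sulem [2] proved global existence for $\nu=0$ in weighted Hölder spaces. He, Xu and Yu [6] obtained bounds uniform in the viscosity for $n=3$, using the characteristic geometry of the solution. Wei and Zhang [9] allowed unequal viscosity and resistivity, in Hölder spaces. Two proofs are closest to ours.

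* **Cai and Lei [4]** prove five weighted or mixed-norm estimates for the pressure. Three of them apply Calderón–Zygmund theory with Muckenhoupt $A_2$ weights, one with a two-centre weight. The nonlinear terms are then estimated one at a time, separately at order zero and at higher order. A second pass handles $\nu\le1/2$, and larger $\nu$ is left to the reader. The method is developed further in [3].

* **Wei and Zhang [10]** give what is, to my knowledge, the simplest earlier proof of global existence uniformly in $\nu$. They derive a differential inequality for local $H^k$ norms, and bound the pressure by a representation formula and interior elliptic estimates. They then prove a comparison principle for a nonlocal system, and build a supersolution from five auxiliary linear evolutions for each sign. Their theorem needs only $k>n/2+1$ and decay along $e$, and it allows periodic directions. It bounds the $H^k$ norm, but does not give the bounds on $E,N,V,W$. We do not recover their more general class of data.

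More recently, Jiang, Ren and Zhou [7] removed the weights for $n=2,3$ and $\nu>0$. Their smallness threshold depends on $\nu$, so their result does not contain the theorem.

### 1.3 What is new

The contribution is the proof, which rests on three observations.

1. **One interaction, one base weight.** The transport term, the commutator and the sources of the pressure are all bounded pointwise by a single function $S$. The only weighted nonlocal estimate needed is for $p$ itself, with the weight $w_++w_-$.
2. **No weighted singular integral theory.** The local norms of a product of two Sobolev functions are *summable* over unit cubes, not merely square summable. So the pressure can be estimated one cube at a time.
3. **One multiplier for all $\nu\ge0$.** We adapt the ghost weight to the adjoint of the viscous operator, so small and large $\nu$ need no separate treatment.

No characteristics, comparison principle or nonlinear supersolution are needed. The ranges $\mu<1$ and $k>n/2+1$ come at no extra cost.

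Several ideas are borrowed. The ghost weight is Alinhac's [1]. Its use for (1), the chain of weights $m_j$, the $\dot H^{-1}$ estimate and the integration by parts in Lemma 3 are from [4]. Product estimates at unit scale, and an exponential average like $h$ below, appear in [10]. The norm $\|\cdot\|_*$ below is a Wiener amalgam norm. No result of [4] or [10] is used.

### 1.4 Standard facts

Besides Plancherel's theorem we use three standard facts.

**(L) Local theory.** For $\nu\ge0$, $k>n/2+1$ and divergence-free $H^k$ data, (1) has a unique maximal solution $z^\pm\in C([0,T^*);H^k)$, and $\sqrt\nu\,z^\pm\in L^2_{\rm loc}([0,T^*);H^{k+1})$. If $T^*<\infty$, its $H^k$ norm is unbounded. The proof is the same as for the Euler and Navier–Stokes equations; see [8, Ch. 3], and [5] for ideal MHD. The proofs in [4, 10] also start from this fact.

**(P) Products on a unit cube $Q$.** If $s>n/2$ is an integer and $i+l\le s$, then

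$$
\big\||\nabla^iU|\,|\nabla^lU'|\big\|_{L^2(Q)}\le C\|U\|_{H^s(Q)}\|U'\|_{H^s(Q)} .
$$

This is Hölder's inequality together with the embedding $H^{s-i}(Q)\subset L^{2s/i}(Q)$.

**(F) Friedrichs' lemma.** Let $J_\eta$ be a standard mollifier, $b$ a Lipschitz vector field and $u\in L^2$. Then $\|[J_\eta,b\cdot\nabla]u\|$ is at most $C\|\nabla b\|_{L^\infty}\|u\|$ and tends to $0$ as $\eta\to0$.

## 2. Proof of the theorem

Let $z^\pm$ be the solution given by (L). Constants, including those implied by $\lesssim$, depend only on $n,k,\mu$.

### 2.1 Weights

Fix $\delta\in(0,1]$ and consider times $t<T^*$ with $t\le\delta^{-2}$. Until the last paragraph of the proof, we replace $w_\pm$ in all the definitions above by the bounded weights

$$
w_\pm=\big(\langle x\pm te\rangle^{-\mu}+\delta\big)^{-1}.
$$

This serves only to make all integrals finite. On a first reading one may take $\delta=0$.

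We have $\frac12\le w_\pm\le\langle x\pm te\rangle^\mu$ and $(\partial_t\mp\partial_1)w_\pm=0$. Moreover,

$$
w_\pm(x)\le2\langle x-y\rangle^\mu w_\pm(y),\qquad |\nabla^l(w_\pm^s)|\lesssim w_\pm^{s-l}\quad(l=1,2;\ s=1,2,4). \tag{2}
$$

The first bound follows from $\langle x\rangle\le\sqrt2\langle x-y\rangle\langle y\rangle$. The second follows by the chain rule from $|\nabla^l(1/w_\pm)|\lesssim\langle x\pm te\rangle^{-\mu-l}\le w_\pm^{-1-l}$.

Since $\mu>1/2$, the functions

$$
q(s)=\int_{-\infty}^s\langle\sigma\rangle^{-2\mu}\,d\sigma,\qquad h(s)=\int_0^\infty q(s+\nu\lambda)\exp(-\lambda)\,d\lambda
$$

are bounded uniformly in $\nu$, and $0\le h'\le1$. Integration by parts gives $\nu h'=h-q$. Hence

$$
\nu h'\lesssim1,\qquad 2h'-\nu h''=q'+h'. \tag{3}
$$

Define

$$
g_\pm=\big(\delta^2+(q'+h')(\pm x_1-t)\big)^{1/2},\qquad D(t)=\sum_\pm\|g_\pm F_\pm\|^2 .
$$

Since $q'(\pm x_1-t)=\langle x_1\mp t\rangle^{-2\mu}\ge\langle x\mp te\rangle^{-2\mu}$, we have $W(t)\le\int_0^tD$ and

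$$
1/w_\mp\le2g_\pm . \tag{4}
$$

Thus $D$ controls each wave divided by the weight of the *other* wave.

The symmetry $z^\pm(t,x)\mapsto-z^\mp(t,-x)$ of (1) exchanges the two signs, so it suffices to estimate $z^+$. Write $m_j=m_j^+$. For $0\le j\le k$ put

$$
r=w_++w_-,\qquad \rho_j=\frac{r\,m_j}{w_+},\qquad \omega_j=m_j^2\phi,\quad\text{where }\ \phi=2-\delta^2t+h(x_1-t).
$$

So $\rho_0=r$, and $\rho_j=rw_+$ for $j\ge1$.

**Lemma 1 (multiplier).** *We have $m_j^2\le\omega_j\lesssim m_j^2$ and*

$$
(\partial_t-\partial_1+\nu\Delta)\,\omega_j\le-\tfrac12g_+^2m_j^2+C\nu m_{j-1}^2,\qquad |\nabla\omega_j|\lesssim g_+m_j\rho_j .
$$

*Proof.* Clearly $1\le\phi\lesssim1$. By (3),

$$
(\partial_t-\partial_1+\nu\Delta)\,\omega_j=-g_+^2m_j^2+2\nu h'\,\partial_1(m_j^2)+\nu\phi\,\Delta(m_j^2).
$$

We use (2) and $m_j/w_+\lesssim m_{j-1}$. The last term is at most $C\nu m_{j-1}^2$. The middle term is at most

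$$
C\nu h'm_jm_{j-1}\le\tfrac12h'm_j^2+C\nu(\nu h')m_{j-1}^2\le\tfrac12g_+^2m_j^2+C\nu m_{j-1}^2 .
$$

Finally, $h'\le\sqrt{h'}\le g_+$, and $1\le2g_+w_-$ by (4). Therefore

$$
|\nabla\omega_j|\lesssim m_j^2\Big(h'+\frac1{w_+}\Big)\lesssim g_+m_j^2\Big(1+\frac{w_-}{w_+}\Big)=g_+m_j\rho_j .\qquad\blacksquare
$$

### 2.2 The interaction

Tile $\mathbb R^n$ by unit cubes $Q$, and let $\|f\|_*=\sum_Q\|f\|_{L^2(Q)}$. Note that $\|f\|\le\|f\|_*$. Define

$$
B=\sum_{\substack{0\le i,l\le k\\ i+l\le k+1}}|m_i^+\nabla^iz^+|\,|m_l^-\nabla^lz^-|,\qquad S=\frac B{w_-}+\frac B{w_+}=\frac{rB}{w_+w_-}.
$$

**Lemma 2 (bilinear estimate).** *We have $\|S\|_*\lesssim\sqrt{ED}$ and $\|z^-\otimes z^+\|\lesssim D$.*

*Proof.* Let $Q$ have centre $c$. By (2), $w_\pm$ is comparable to $w_\pm(c)$ on $Q$. Put $U^\pm=\big(w_\pm(c)z^\pm,\ w_\pm(c)^2\nabla z^\pm\big)$. Then

$$
\|U^\pm\|_{H^{k-1}(Q)}\lesssim\|F_\pm\|_{L^2(Q)},\qquad B\lesssim\sum_{i+l\le k-1}|\nabla^iU^+|\,|\nabla^lU^-|\quad\text{on }Q .
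$$

So (P) gives $\|B\|_{L^2(Q)}\lesssim\|F_+\|_{L^2(Q)}\|F_-\|_{L^2(Q)}$. Divide by $w_\mp(c)$, or by $w_+(c)w_-(c)$, and sum over $Q$ with the Cauchy–Schwarz inequality. By (4),

$$
\Big\|\frac B{w_\mp}\Big\|_*\lesssim\Big\|\frac{F_\pm}{w_\mp}\Big\|\,\|F_\mp\|\lesssim\sqrt{DE},\qquad
\Big\|\frac B{w_+w_-}\Big\|_*\lesssim\Big\|\frac{F_+}{w_-}\Big\|\,\Big\|\frac{F_-}{w_+}\Big\|\lesssim D .
$$

Since $|z^-||z^+|\le B/(w_+w_-)$, both claims follow. $\blacksquare$

### 2.3 The pressure

**Lemma 3.** *For $0\le j\le k$ we have $\|\rho_j\nabla^jp\|\lesssim\|S\|_*$.*

*Proof.* Let $f=z^-\otimes z^+$, and let $Q$ have centre $c$. Plancherel's theorem gives $\|T(1_Qf)\|\le\|f\|_{L^2(Q)}$. Away from the origin, the kernel of $T$ is the Hessian of the Newtonian potential. Hence

$$
|T(1_Qf)(x)|\lesssim|x-c|^{-n}\|f\|_{L^2(Q)}\qquad\text{for }|x-c|\ge\sqrt n .
$$

Since $\mu<1\le n/2$, the function $\langle x\rangle^{\mu-n}$ is in $L^2$. By (2), therefore,

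$$
\|r\,T(1_Qf)\|\le2r(c)\,\|\langle x-c\rangle^\mu T(1_Qf)\|\lesssim r(c)\|f\|_{L^2(Q)}\lesssim\|rf\|_{L^2(Q)} .
$$

Sum over $Q$ and use $r|f|\le S$. This gives $\|rp\|\lesssim\|S\|_*$, which is the case $j=0$.

Now let $1\le j\le k$ and $|b|=j-1$. Put $P=\partial^bp\in H^1$ and $G=\partial^b(z^-\cdot\nabla z^+)\in L^2$. Then $\operatorname{div}(\nabla P+G)=0$. Testing with $\rho_j^2P$ gives

$$
\|\rho_j\nabla P\|^2=-\int\rho_j^2\,G\cdot\nabla P-2\int P\,\nabla\rho_j\cdot\rho_j(\nabla P+G).
$$

By Young's inequality, $\|\rho_j\nabla P\|\lesssim\|\rho_jG\|+\|P\nabla\rho_j\|$.

Every term of $G$ has a derivative on $z^+$. Hence $|G|\lesssim B/(w_+^2w_-)$, that is, $\rho_j|G|\lesssim S$. Also $|\nabla\rho_j|\lesssim r\lesssim\rho_{j-1}$ by (2). Thus

$$
\|\rho_j\nabla^jp\|\lesssim\|S\|+\|\rho_{j-1}\nabla^{j-1}p\|,
$$

and the lemma follows by induction on $j$. $\blacksquare$

### 2.4 The energy inequality

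Let $0\le j\le k$, $|a|=j$ and $u=\partial^az^+$. Then

$$
(\partial_t-\partial_1-\nu\Delta)u+z^-\cdot\nabla u+\nabla\partial^ap=-K,\qquad K=[\partial^a,z^-\cdot\nabla]z^+ .
$$

Multiply by $2\omega_ju$ and integrate by parts, using $\operatorname{div}u=\operatorname{div}z^-=0$:

$$
\begin{aligned}
\frac d{dt}\int\omega_j|u|^2+2\nu\int\omega_j|\nabla u|^2
&=\int|u|^2(\partial_t-\partial_1+\nu\Delta)\,\omega_j\\
&\quad+\int\big(|u|^2z^-+2(\partial^ap)\,u\big)\cdot\nabla\omega_j-2\int\omega_j\,u\cdot K .
\end{aligned}\tag{5}
$$

To justify (5) in time-integrated form, mollify the equation and apply (F). All terms converge because $u,K,\partial^ap\in C([0,T^*);L^2)$, the field $z^-$ is Lipschitz, and $\omega_j$ and its derivatives are bounded.

By Lemma 1 and (4), the second line of (5) is at most

$$
C\int g_+m_j|u|\,\Big(\rho_j|z^-||u|+w_-m_j|K|+\rho_j|\partial^ap|\Big). \tag{6}
$$

We bound the three terms in the bracket.

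* By the definition of $S$, we have $\rho_j|z^-||u|\le S$.
* If $j=0$, then $K=0$. Otherwise every term of $K$ has a derivative on both factors. So $|K|\lesssim B/(w_+w_-)^2$, and $w_-m_j|K|\lesssim B/w_-\le S$.
* By Lemma 3, $\|\rho_j\partial^ap\|\lesssim\|S\|_*$.

By Cauchy–Schwarz and Lemma 2, (6) is at most $C\sqrt D\,\|S\|_*\lesssim\sqrt E\,D$. Apply Lemma 1 to the first term on the right of (5), and sum over $|a|=j$:

$$
\frac d{dt}\int\omega_j|\nabla^jz^+|^2+\tfrac12\|g_+m_j\nabla^jz^+\|^2+2\nu\|m_j\nabla^{j+1}z^+\|^2
\le C\nu\|m_{j-1}\nabla^jz^+\|^2+C\sqrt E\,D. \tag{7}
$$

In case (b) we add the level $j=-1$. We have $z^-\cdot\nabla z^+=\operatorname{div}(z^-\otimes z^+)$, and both $z^-\otimes z^+$ and $p$ lie in $C([0,T^*);H^k)$. By Duhamel's formula, so does $|\nabla|^{-1}z^+$. Apply $|\nabla|^{-1}$ to (1) and pair with $2|\nabla|^{-1}z^+$. The pressure drops out, and Lemma 2 gives

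$$
\frac d{dt}\big\||\nabla|^{-1}z^+\big\|^2+2\nu\|z^+\|^2\le2\big\||\nabla|^{-1}z^+\big\|\,\|z^-\otimes z^+\|\lesssim\sqrt N\,D. \tag{8}
$$

### 2.5 Conclusion

Let $X=E+\int_0^tD$ in case (a), and $X=E+N+V+\int_0^tD$ in case (b). Since the weights are bounded, $X$ is finite and continuous. Also $X(0)\le\epsilon$.

In case (a), the viscous term on the right of (7) is zero. In case (b), it is a constant times the dissipation at level $j-1$, which appears on the left of (7), or of (8) when $j=0$. Integrate in time, use induction on $j$, and add the corresponding bounds for $z^-$. With $C_1\ge1$ depending only on $n,k,\mu$, we obtain

$$
X(t)\le C_1\epsilon+C_1\int_0^t\sqrt X\,D\,d\tau\le C_1\epsilon+C_1\sup_{[0,t]}X^{3/2}.
$$

Choose $\epsilon_0<(2C_1)^{-3}$. At a first time with $X(t)=2C_1\epsilon$, the right side would be smaller than $2C_1\epsilon$. Hence $X(t)<2C_1\epsilon$ whenever $t<T^*$ and $t\le\delta^{-2}$.

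Finally, fix $t<T^*$, recall that $W\le\int_0^tD$, and let $\delta\downarrow0$. The weights $w_\pm$ increase to $\langle x\pm te\rangle^\mu$. By monotone convergence, the bounds in (a) and (b) hold on $[0,T^*)$ with $C_0=2C_1$. Since $E$ dominates $\|z^\pm\|_{H^k}^2$, fact (L) gives $T^*=\infty$, and it also gives uniqueness. $\blacksquare$
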